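# Almost everywhere equivalences for distribution tails of randomly stopped sums

Claude

*Autonomous unpublished manuscript*

We prove that every heavy-tailed distribution $F$ on $[0,\infty)$ is dominated by a subexponential distribution whose tail *equals* $\overline F$ outside a set $B$ with
$$\int_{B\cap[1,x]}\frac{dy}{y}\le \ln\ln\frac1{\overline F(x)}+O(1).$$
The bound is sharp at every regular rate of decay. It turns the known results on the lower limit of $\overline{F^{*\tau}}(x)/\overline F(x)$ into limit theorems outside an explicit exceptional set. For a counting variable $\tau$ with an arbitrary tail, we obtain a two-term equivalence which needs no regularity of either $F$ or $\tau$. Applications are given to random walks, infinitely divisible laws and branching processes.

## 1. Introduction

Consider independent copies $\xi_1,\xi_2,\ldots$ of a non-negative random variable $\xi$ whose distribution $F$ satisfies $\overline F(x)\equiv\mathbf P\{\xi>x\}>0$ for every $x$. Write $S_n=\xi_1+\cdots+\xi_n$. Throughout, $\tau$ is a counting random variable, independent of the summands, with $0<\mathbf E\tau<\infty$, and $F^{*\tau}$ is the distribution of $S_\tau$. We are interested in the approximation
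$$\overline{F^{*\tau}}(x)\sim\mathbf E\tau\,\overline F(x).\tag{1}$$

Let $R(x)=-\ln\overline F(x)$. The distribution $F$ is *heavy-tailed* if it has no finite exponential moments, that is, if $\liminf_{x\to\infty}R(x)/x=0$. Otherwise it is *light-tailed*. It is *subexponential* if $\overline{F*F}(x)\sim2\overline F(x)$. It belongs to the smaller class $\mathcal S^*$ if $\mathbf E\xi<\infty$ and $\int_0^x\overline F(x-y)\overline F(y)\,dy\sim2\mathbf E\xi\,\overline F(x)$.

For light-tailed $\tau$, relation (1) holds whenever $F$ is subexponential. This is a regularity assumption, and many heavy-tailed distributions violate it. Rudin [21] began the study of what survives without it, namely the equality
$$\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}=\mathbf E\tau.\tag{2}$$
He proved (2) when $\mathbf E\xi^p=\infty$ and $\mathbf E\tau^p<\infty$ for some integer $p$. For an arbitrary heavy-tailed $F$, it was proved by Foss and Korshunov [16] for $\tau=2$ and by Denisov, Foss and Korshunov [10] for light-tailed $\tau$. In [11], those authors weakened the assumption on $\tau$ to
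$$\mathbf P\{c\tau>x\}=o(\overline F(x))\quad\text{for some }c>\mathbf E\xi.\tag{3}$$

These theorems are proved by contradiction. They give (1) along some sequence of levels, but say nothing about where these levels are or how many there are. We show that they are abundant, and we find the exact size of the set on which (1) can fail. For a Borel set $B$, put
$$\ell(B,x)=\int_{B\cap[1,x]}\frac{dy}{y}.$$
The upper and lower limits of $\ell(B,x)/\ln x$ are the upper and lower *logarithmic densities* of $B$.

**Theorem 1.** *Let $F$ be heavy-tailed. There is a Borel set $B$, determined by $F$ alone, such that*
$$\ell(B,x)\le\ln R(x)+O(1)\quad\text{as }x\to\infty\tag{4}$$
*and, for every light-tailed $\tau$, relation (1) holds as $x\to\infty$, $x\notin B$. If $R$ is slowly varying, then $B$ also has natural density zero.*

By (4), the complement of $B$ has logarithmic measure at least $\ln(x/R(x))-O(1)$ on $[1,x]$. This lower bound is unbounded precisely when $F$ is heavy-tailed. Here are some special cases, all valid however irregular $F$ may be.

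- If $\overline F(x)\ge x^{-p}$ eventually, then $\ell(B,x)\le\ln\ln x+O(1)$.
- If $\overline F$ is eventually heavier than every Weibull tail, then $B$ has logarithmic density zero.
- If $\overline F(x)\ge e^{-x^\rho}$ eventually, with $\rho<1$, then $B$ has upper logarithmic density at most $\rho$.
- If $\mathbf E\xi^p=\infty$ for some $p$, as in Rudin's theorem, then the complement of $B$ has upper logarithmic density one.

Section 5 shows that (4) cannot be improved by more than the bounded term, even for $\tau=2$. The only earlier result of this type that we know concerns a single distribution: Berkes, Györfi and Kevei [5] found the levels at which St. Petersburg sums behave subexponentially.

Theorem 1 follows from a structural fact, which is our main result.

**Theorem 2.** *Let $F$ be heavy-tailed.*

(i) *There is a subexponential distribution $G$ with $\overline G\ge\overline F$ everywhere such that the set $B=\{x:\overline G(x)\ne\overline F(x)\}$ satisfies (4).*

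(ii) *If $\mathbf E\xi<\infty$, there is a distribution $G\in\mathcal S^*$ with $\overline G\ge\overline F$ everywhere such that the set $\Gamma=\{x:\overline G(x)=\overline F(x)\}$ satisfies*
$$\ell(\Gamma,x)\to\infty\quad\text{and}\quad\ell(\Gamma,x)\ge(1+o(1))\ln\frac{x}{R(x)}.\tag{5}$$

Thus upper bounds proved for subexponential distributions pass, by stochastic comparison, to all heavy-tailed distributions on a large set of levels. Kesten's bound is one example. The matching lower bounds are usually true without any regularity. In particular, part (ii) strengthens the result of [11].

**Theorem 3.** *Let $F$ be heavy-tailed with finite mean. There is a set $\Gamma$ satisfying (5) such that, for every $\tau$ satisfying (3), relation (1) holds as $x\to\infty$, $x\in\Gamma$.*

Without a condition like (3), the sum may be large because $\tau$ is large. For $m=\mathbf E\xi<\infty$, put
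$$K(x)=\mathbf E\tau\,\overline F(x)+\mathbf P\{m\tau>x\},\qquad R_K(x)=-\ln K(x).$$
Denisov, Foss and Korshunov [12] proved that $\overline{F^{*\tau}}(x)\sim K(x)$ if $F\in\mathcal S^*$, $\tau$ has an intermediate regularly varying distribution and $\overline F(x)=O(\mathbf P\{\tau>x\})$. Outside an exceptional set, none of these three assumptions is needed.

**Theorem 4.** *Let $F$ and $\tau$ be arbitrary, with finite means. There is a Borel set $B$ such that*
$$\overline{F^{*\tau}}(x)\sim\mathbf E\tau\,\overline F(x)+\mathbf P\{m\tau>x\}\quad\text{as }x\to\infty,\ x\notin B,\tag{6}$$
*and $B$ may be chosen as follows.*

(a) *In all cases, $\ell(B,x)=o(R_K(x))$.*

(b) *If $\mathbf E\xi^p<\infty$ and $R_K(x)=o(x^{1-1/p})$ for some $p\in(1,2]$, then $\ell(B,x)\le\ln R_K(x)+o(\ln x)$.*

So (6) holds outside a set of logarithmic density zero as soon as one of $\xi$ and $\tau$ has a tail bounded below by a power. When $\xi$ has finite variance, it is enough that one of the two tails be eventually heavier than every Weibull tail. In (b), the bound is sharp, and for $p=2$ so is the growth restriction (Section 5).

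Our tools have the following origins. The record argument of Section 2 is of the kind used for Pólya peaks (see [6], Chapter 2). Estimates of logarithmic density in terms of order of growth are familiar from Barry's work [4] on entire functions. Subadditive functions were used in [21, 16, 10] as test functions; here one is used to construct a distribution. The separation of large and small summands in Section 6 follows the usual scheme for subexponential large deviations, as in Denisov, Dieker and Shneer [9].

Sections 8–10 contain the applications.

## 2. Preliminary result

All our sets of levels come from the following lemma.

**Lemma 1.** *Let $a\ge1$, $\beta>0$ and $\kappa\ge0$. Let $Q:[a,\infty)\to[1,\infty)$ be such that $Q(x)+\kappa\ln x$ is non-decreasing. Put*
$$s(x)=\inf_{a\le y\le x}\frac{Q(y)}{y^\beta},\qquad\Gamma=\{x\ge a:Q(x)=s(x)x^\beta\}.$$
*Then $s$ is positive, continuous and non-increasing and, for $a\le x_1\le x_2$,*
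$$\ln\frac{s(x_1)}{s(x_2)}\le\int_{\Gamma\cap[x_1,x_2]}\Bigl(\beta+\frac{\kappa}{Q(y)}\Bigr)\frac{dy}{y}.\tag{7}$$

**Proof.** Put $f(t)=\ln Q(e^t)-\beta t$ and $f_*(t)=\ln s(e^t)$, so that $f_*$ is the running infimum of $f$. For $\delta>0$, we have $Q(e^{t+\delta})\ge\max\{1,Q(e^t)-\kappa\delta\}$. Hence
$$f(t+\delta)-f(t)\ge-(\beta+\kappa)\delta\quad\text{for all }\delta>0,$$
and
$$f(t+\delta)-f(t)\ge-\bigl(\beta+\kappa/Q(e^t)\bigr)\delta+o(\delta)\quad\text{as }\delta\downarrow0.$$
The first inequality shows that $f_*$ is Lipschitz. It also shows that $f_*$ is constant on a right neighbourhood of any $t$ with $f(t)>f_*(t)$. If $f(t)=f_*(t)$, the second inequality shows that $-f_*'(t)\le\beta+\kappa/Q(e^t)$ whenever this derivative exists. Integrating $-f_*'$, we obtain (7). □

We will also use three known facts.

**(K1)** For any $F$ and $\tau$, the lower limit in (2) is at least $\mathbf E\tau$ ([21]; [10], Lemma 1).

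**(K2)** If $G$ is subexponential, then it is long-tailed, that is, $\overline G(x+y)\sim\overline G(x)$ for fixed $y$. Moreover, $\overline{G^{*\tau}}\sim\mathbf E\tau\,\overline G$ for light-tailed $\tau$, and $\overline{G_0*G}\sim\overline G$ for light-tailed $G_0$. The subexponential class and $\mathcal S^*$ are both preserved when a tail is replaced by an asymptotically proportional one ([17], Chapter 3; [18]).

**(K3)** If $G\in\mathcal S^*$ is a distribution on $[0,\infty)$ with mean less than $c$, and $\mathbf P\{c\tau>x\}=o(\overline G(x))$, then $\overline{G^{*\tau}}\sim\mathbf E\tau\,\overline G$ ([12], Theorem 1(ii)).

## 3. Characterization of heavy-tailed distributions

This section contains the proof of Theorem 2. Part (i) is in fact a characterization: if $\overline F$ meets a subexponential tail on an unbounded set, then $\liminf R(x)/x=0$.

**Proof of Theorem 2(i).** Put
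$$\psi(t)=e^{-t}(1+t)^{-2},\qquad t\ge0.$$
Then $0<-\psi'\le3\psi$, and
$$\psi(w-t)\psi(t)\le4\psi(w)(1+t)^{-2}\quad\text{for }0\le t\le w/2.\tag{8}$$
Define $Q(x)$ by $\psi(Q(x))=\overline F(x)$. The function $Q$ is non-decreasing and unbounded, $Q\le R$ and $Q(x)\sim R(x)$. Choose $a\ge1$ with $Q(a)\ge1$, and apply Lemma 1 with $\beta=1$ and $\kappa=0$. Since $F$ is heavy-tailed, $s(x)\downarrow0$. For $x\ge a$, put
$$u(x)=xs(x)=\inf_{a\le y\le x}\frac xy\,Q(y).$$

The function $u$ is continuous and $u\le Q$, with equality exactly on $\Gamma$. It is non-decreasing. Indeed, let $x'>x$. In the infimum defining $u(x')$, the terms with $y\le x$ are at least $u(x)$, and the other terms are at least $Q(x)\ge u(x)$. It tends to infinity, because $u(x)\ge\min\{\sqrt x,Q(\sqrt x)\}$ for $x\ge a^2$. Finally, since $s$ is non-increasing,
$$u(x+y)\le u(x)+ys(x)\quad(x\ge a,\ y\ge0),\qquad u(x+y)\le u(x)+u(y)\quad(x,y\ge a).\tag{9}$$

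Define a distribution $G$ by $\overline G(x)=1$ for $x<a$ and $\overline G(x)=\psi(u(x))$ for $x\ge a$. Then $\overline G\ge\overline F$, with equality on $\Gamma$. By (7),
$$\ell(\Gamma,x)\ge\ln\frac{s(a)}{s(x)}\ge\ln x-\ln R(x)+\ln s(a),$$
which gives (4).

It remains to show that $G$ is subexponential. It is long-tailed, by the first inequality in (9) and the bound $|(\ln\psi)'|\le3$.

Let $\zeta_1,\zeta_2$ be independent with distribution $G$, and put $\theta_i=u(\zeta_i)$. Since $u$ is continuous and non-decreasing, $\mathbf P\{\theta_i>t\}=\psi(t)$ for $t\ge u(a)$. So $\theta_i$ has a density bounded by $3\psi$ on $(u(a),\infty)$. Fix $b>a$ with $u(b)>u(a)$ and write $w=u(x)$. By the second inequality in (9) and by (8), for large $x$,
$$\begin{aligned}
\mathbf P\{\zeta_1+\zeta_2>x,\ \zeta_1>b,\ \zeta_2>b\}
&\le\mathbf P\{\theta_1+\theta_2\ge w,\ \theta_1\ge u(b),\ \theta_2\ge u(b)\}\\
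&\le\psi(w/2)^2+6\int_{u(b)}^{w/2}\psi(w-t)\psi(t)\,dt\\
&\le\overline G(x)\Bigl(\frac4{(1+w/2)^2}+\frac{24}{1+u(b)}\Bigr).
\end{aligned}$$
The rest of the event $\{\zeta_1+\zeta_2>x\}$ has probability at most $2\overline G(x-b)\sim2\overline G(x)$. Letting $x\to\infty$ and then $b\to\infty$, we get $\limsup\overline{G*G}(x)/\overline G(x)\le2$. The opposite bound is (K1). □

**Proof of Theorem 2(ii).** We first construct a regular integrable majorant of $\overline F$; see Denisov [8] for a stronger result of this kind. Choose $1\le t_k\uparrow\infty$ with
$$t_k\overline F(t_k)+\int_{t_k}^\infty\overline F(y)\,dy\le2^{-k}.$$
Then $f(x)=\sum_{k\ge1}\overline F(\max\{x,t_k\})$ is bounded, non-increasing and integrable on $[0,\infty)$, and $\overline F=o(f)$. Put
$$v(x)=\int_0^1tf(tx)\,dt=\frac1{x^2}\int_0^xyf(y)\,dy.$$
The function $v$ is continuous, non-increasing and integrable. Moreover, $x^2v(x)$ is non-decreasing and $v\ge f/2$.

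Now put $Q=\ln(v/\overline F)$. Then $Q(x)\to\infty$ and $Q(x)+2\ln x$ is non-decreasing. Choose $a\ge1$ such that $Q\ge1$ and $v\le1$ on $[a,\infty)$, so that $Q\le R$ there. Apply Lemma 1 with $\beta=1$ and $\kappa=2$. Again $s(x)\downarrow0$, and $u(x)=xs(x)$ satisfies (9). Define $\overline G(x)=1$ for $x<a$ and
$$\overline G(x)=v(x)e^{-u(x)}=\sup_{a\le y\le x}v(x)e^{-xQ(y)/y},\qquad x\ge a.$$
Then $\overline G\ge\overline F$, with equality on the set $\Gamma$ of Lemma 1.

The function $\overline G$ is non-increasing. Indeed, let $x'>x\ge a$. In the supremum defining $\overline G(x')$, the terms with $y\le x$ are at most $\overline G(x)$. The other terms are at most $v(y)e^{-Q(y)}=\overline F(y)\le\overline G(x)$. Hence $\overline G$ is the tail of a distribution with finite mean.

By (9) and the monotonicity of $x^2v(x)$, the distribution $G$ is long-tailed and
$$\overline G(x-y)\overline G(y)\le4v(y)\overline G(x)\quad\text{for }a\le y\le x/2.$$
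Dominated convergence yields
$$\frac1{\overline G(x)}\int_0^{x/2}\overline G(x-y)\overline G(y)\,dy\to\int_0^\infty\overline G(y)\,dy,$$
so $G\in\mathcal S^*$.

Since $s(x)\to0$, inequality (7) forces $\ell(\Gamma,x)\to\infty$. Since $Q\to\infty$, its right-hand side over $[a,x]$ is then $(1+o(1))\ell(\Gamma,x)$. Together with $s(x)\le R(x)/x$, this gives (5). □

## 4. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Take $G$ and $B$ as constructed for Theorem 2(i). By stochastic comparison and (K2),
$$\overline{F^{*\tau}}(x)\le\overline{G^{*\tau}}(x)\sim\mathbf E\tau\,\overline G(x).$$
For $x\notin B$, the right-hand side equals $\mathbf E\tau\,\overline F(x)$. The lower bound is (K1).

If $R$ is slowly varying, then so is $Q$, and $s(x)\sim Q(x)/x$ by [6], Theorem 1.5.3. Hence $s(x)/s(2x)\to2$. By (7), the logarithmic measure of $\Gamma\cap[x,2x]$ tends to $\ln2$. So $B\cap[x,2x]$ has Lebesgue measure $o(x)$. □

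**Proof of Theorem 3.** Take $G$ and $\Gamma$ from Theorem 2(ii). Let $G_A$ have the tail $\overline F(x)$ for $x<A$ and the tail $\min\{\overline F(A),\overline G(x)\}$ for $x\ge A$. Then $\overline G_A\ge\overline F$, and $\overline G_A=\overline G$ eventually, so $G_A\in\mathcal S^*$. The mean of $G_A$ is at most $\mathbf E\xi+\int_A^\infty\overline G(y)\,dy$, which is less than $c$ for large $A$. By (K3),
$$\overline{F^{*\tau}}(x)\le\overline{G_A^{*\tau}}(x)\sim\mathbf E\tau\,\overline G(x),$$
and we conclude as before. □

Leslie [20] showed that the tail of a convolution of two subexponential distributions need not be equivalent to the sum of their tails. The next corollary limits the set on which this can happen. It strengthens Theorem 9 of [16] and uses the same mixing device.

**Corollary 1.** *Let $F_1,\ldots,F_n$ be distributions on $[0,\infty)$, at least one of them heavy-tailed. Let $B$ be the set of Theorem 1 for $F=(F_1+\cdots+F_n)/n$. Then*
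$$\overline{F_1*\cdots*F_n}(x)\sim\overline F_1(x)+\cdots+\overline F_n(x)\quad\text{as }x\to\infty,\ x\notin B.$$

**Proof.** The tail $\overline{F^{*n}}$ is the average of the $n^n$ tails $\overline{F_{i_1}*\cdots*F_{i_n}}$. Each of these is at least $(1+o(1))(\overline F_{i_1}+\cdots+\overline F_{i_n})$, and these lower bounds average to $(n+o(1))\overline F$. Outside $B$, we have $\overline{F^{*n}}\sim n\overline F$, so each lower bound is attained up to $o(\overline F)$. □

## 5. Sharpness

**Proposition 1.** *Let $r$ be continuous and increasing to infinity on $[1,\infty)$, with $r(x)/x$ non-increasing and tending to zero. There is a heavy-tailed $F$ with $r/2\le R\le r$ eventually and a set $B_0$ such that*
$$\ell(B_0,x)\ge\ln R(x)-O(1),\qquad\liminf_{x\to\infty,\ x\in B_0}\frac{\overline{F*F}(x)}{\overline F(x)}\ge3.$$

**Proof.** For $k\ge k_0$, with $k_0$ large, define $x_k$ by $r(x_k)=2^k$. Then $x_{k+1}\ge2x_k$. Put $\overline F(x)=1$ for $x<x_{k_0}$ and $\overline F(x)=e^{-2^k}$ for $x\in[x_k,x_{k+1})$. The atom of $F$ at $x_k$ is equivalent to $e^{-2^{k-1}}$. So, uniformly in $x\in[x_k,2x_k)$,
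$$\overline{F*F}(x)\ge\mathbf P\{\max(\xi_1,\xi_2)>x\}+\mathbf P\{\xi_1=\xi_2=x_k\}=(3+o(1))\overline F(x).$$
Take $B_0=\bigcup_k[x_k,2x_k)$. For $x\in[x_k,x_{k+1})$, we have $\ell(B_0,x)\ge(k-k_0)\ln2$ and $\ln R(x)=k\ln2$. □

Hence (4) is sharp up to the bounded term. Taking $r(x)=x^\rho$ and $\tau=2$ shows that the leading terms in (5) and in Theorem 4(b) are also sharp.

For $p=2$, the condition $R_K(x)=o(\sqrt x)$ in Theorem 4(b) cannot be relaxed to $O(\sqrt x)$. This is the square-root effect studied in [1, 15]. Let $\xi$ be standard exponential and let $\mathbf P\{\tau>n\}=e^{-\sqrt n}$, so that $K(x)\sim e^{-\sqrt x}$. Then $\overline{F^{*\tau}}(x)=\mathbf Ee^{-\sqrt{N_x}}$, where $N_x$ is Poisson with mean $x$. The difference $\sqrt{N_x}-\sqrt x$ is asymptotically normal with variance $1/4$. By Fatou's lemma, $\liminf\overline{F^{*\tau}}(x)/K(x)\ge e^{1/8}$, so (6) fails along every sequence.

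## 6. Upper bounds for an arbitrary counting variable

In this section and the next, $m=\mathbf E\xi<\infty$. Note that $xK(x)\to0$, since $\xi$ and $\tau$ have finite means.

**Lemma 2.** *Let $x\to\infty$ along some set. Suppose that to each $x$ there correspond numbers $h\in(0,x/2]$ and $\varepsilon>0$, with $\varepsilon\to0$, and a non-increasing function $g$ on $(-\infty,x]$ which is constant on $(-\infty,h]$. Let $\mathcal M$ be the class of measures $\lambda$ on $(h,\infty)$ with $\lambda(y,\infty)\le g(y)$ for all $y\le x$. Assume that:*

(i) *$K\le g$ on $[h,x]$, and $g(x-w)\le K(x)e^{\varepsilon w/h}$ for all $w\ge0$;*

(ii) *$(x/\varepsilon)\,\lambda*\lambda'\in\mathcal M$ whenever $\lambda,\lambda'\in\mathcal M$;*

(iii) *$x\,\mathbf E\{\xi^2;\xi\le h\}=O(h^2)$;*

(iv) *$\mathbf E\{(em\tau/x)^{x/h};\,m\tau\le h\}=o(K(x))$.*

*Then $\overline{F^{*\tau}}(x)\le(1+o(1))K(x)$.*

**Proof.** Put $n=x/m$ and $\xi_i'=\xi_i\mathbf 1\{\xi_i\le h\}$, and let
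$$W=\max_{0\le j\le n}\sum_{i=1}^j(\xi_i'-\mathbf E\xi_i').$$
The summands are centred and bounded by $h$ in absolute value, so
$$\mathbf Ee^{(\xi_1'-\mathbf E\xi_1')/h}\le\exp\bigl(h^{-2}\mathbf E\{\xi^2;\xi\le h\}\bigr).$$
By (iii) and Doob's inequality, $\mathbf P\{W>th\}\le Ce^{-t}$ for all $t\ge0$, with $C$ independent of $x$. Therefore, by (i),
$$\mathbf Eg(x-h-W)\le K(x)\,\mathbf Ee^{\varepsilon(1+W/h)}=(1+o(1))K(x).\tag{10}$$

Let $\mu$ and $\nu$ be the distributions of $\xi$ and $m\tau$ restricted to $(h,\infty)$. Call a summand *large* if it exceeds $h$. For $j\le n$, a sum of at most $j$ of the variables $\xi_i'$ is stochastically bounded by $jm+W$. Choosing the positions of the large summands, we get
$$\mathbf P\{S_j>x,\ \text{exactly }k\text{ summands are large}\}\le\binom jk\mathbf E\mu^{*k}(x-jm-W,\infty),\tag{11}$$
where $\mu^{*0}$ is the unit mass at zero. We split the event $\{S_\tau>x\}$ into three parts.

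*First, let $m\tau\le h$, with no large summand.* For independent variables with values in $[0,h]$ and total mean at most $jm\le x$, Chernoff's bound gives
$$\mathbf P\{\xi_1'+\cdots+\xi_j'>x\}\le(ejm/x)^{x/h}.$$
By (iv), this part has probability $o(K(x))$.

*Second, let $m\tau\le h$, with at least one large summand.* By (11) and the inequality $\binom jk\le jn^{k-1}$, this part has probability at most
$$\mathbf E\tau\sum_{k\ge1}n^{k-1}\,\mathbf E\mu^{*k}(x-h-W,\infty).$$

*Third, let $m\tau>h$.* By (11), this part has probability at most
$$\sum_{k\ge0}n^k\,\mathbf E(\nu*\mu^{*k})(x-W,\infty).$$
The event $\{m\tau>x\}$ is covered by the term $k=0$, because $W\ge0$.

Put $\lambda=\nu+\mathbf E\tau\,\mu$. By (i), both $\lambda$ and $\mathbf E\tau\,\mu$ belong to $\mathcal M$. By (ii) and induction on $k$,
$$n^k(\lambda*\mu^{*k})(z,\infty)\le\Bigl(\frac{\varepsilon}{m\mathbf E\tau}\Bigr)^kg(z)\quad\text{for }z\le x.$$
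So the second and third parts together have probability at most
$$\sum_{k\ge0}n^k\,\mathbf E(\lambda*\mu^{*k})(x-h-W,\infty)\le(1+o(1))\,\mathbf Eg(x-h-W).$$
Now (10) completes the proof. □

We verify the hypotheses of Lemma 2 on two families of record sets. Both times, we use the elementary inequality
$$\ln\frac{x}{\max\{x-w,h\}}\le\frac{2w}x\ln\frac xh,\qquad w\ge0,\quad x/h\ge e,\tag{12}$$
which follows by considering $w\le x/2$ and $w>x/2$ separately.

**Lemma 3.** *For every $A\ge1$, there is a set $\Gamma$ with $\ell(\Gamma,x)\ge\ln x-R_K(x)/A-O(1)$ along which $\overline{F^{*\tau}}(x)\le(1+o(1))K(x)$.*

**Proof.** Choose $a\ge1$ with $K(a)\le1$. Apply Lemma 1 with $Q=1/K$, $\beta=A$ and $\kappa=0$. The bound on $\ell(\Gamma,x)$ follows from (7) and $s(x)\le x^{-A}/K(x)$. For $x\in\Gamma$,
$$K(y)\le K(x)(x/y)^A\quad\text{for }a\le y\le x.\tag{13}$$
We have $xK(x)\to0$ and $\mathbf E\{\xi^2;\xi\le x\}=o(x)$. So we may let $h/x\to0$ slowly enough that $h\ge a$, condition (iii) holds and $xK(x)(x/h)^A\to0$. Put
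$$g(y)=K(x)\bigl(x/\max\{y,h\}\bigr)^A.$$
Condition (i) follows from (13) and (12), since $(h/x)\ln(x/h)\to0$.

For $\lambda,\lambda'\in\mathcal M$ and $z\le x$,
$$(\lambda*\lambda')(z,\infty)\le2g(h)g(z/2)\le2^{A+1}g(h)g(z).$$
Since $xg(h)\to0$, condition (ii) holds.

Finally, (13) gives $x^AK(x)\ge a^AK(a)$ and
$$\mathbf E\{(m\tau)^{A+1};m\tau\le x\}\le a^{A+1}+(A+1)\int_a^xy^AK(y)\,dy=O(x^{A+1}K(x)).$$
For large $x$, we have $em\tau/x\le1/e$ on $\{m\tau\le h\}$. So the expectation in (iv) is $O(e^{-x/h}K(x))$. Lemma 2 applies. □

**Lemma 4.** *Under the assumptions of Theorem 4(b), for every $\beta\in(0,1)$, there is a set $\Gamma$ with $\ell(\Gamma,x)\ge\ln x-\beta^{-1}\ln R_K(x)-o(\ln x)$ along which $\overline{F^{*\tau}}(x)\le(1+o(1))K(x)$.*

**Proof.** Put $Q(y)=-\ln(yK(y))$. Then $Q(y)\to\infty$, and $Q\le R_K$ on $[1,\infty)$. Apply Lemma 1 with this $\beta$, with $\kappa=1$ and with $a$ large. The bound on $\ell(\Gamma,x)$ follows from (7), since $\int_a^xdy/(yQ(y))=o(\ln x)$.

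For $x\in\Gamma$, put
$$U=Q(x),\qquad\omega=\min\{\ln U,\ x^{1-1/p}/U\},\qquad h=\frac{x}{U\omega},\qquad V(y)=U(y/x)^\beta.$$
Then $U\to\infty$, $\omega\to\infty$ and $h\ge x^{1/p}$. Define $g(y)=y^{-1}e^{-V(y)}$ on $[h,x]$, and $g(y)=g(h)$ for $y<h$. By the definition of $\Gamma$, we have $K\le g$ on $[h,x]$ and $g(x)=K(x)$.

By (12) and the inequality $1-t^\beta\le1-t$ on $[0,1]$,
$$\ln\frac{g(x-w)}{g(x)}\le\frac wx\Bigl(U+2\ln\frac xh\Bigr)=\frac wh\Bigl(\frac1\omega+\frac{2\ln(U\omega)}{U\omega}\Bigr),$$
which gives (i).

Let $\lambda,\lambda'\in\mathcal M$ and $2h\le z\le x$. For $h\le y\le z/2$, concavity gives $V(z)-V(z-y)\le yV'(y)=\beta V(y)$, and so
$$g(z-y)\le2g(z)e^{\beta V(y)}.$$
Since $\lambda(y,\infty)\le h^{-1}e^{-V(y)}$ on $[h,x]$, integration by parts yields
$$\int_{(h,z/2]}e^{\beta V(y)}\lambda(dy)\le\frac{e^{-(1-\beta)V(h)}}{(1-\beta)h},$$
and the same holds for $\lambda'$. Therefore
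$$(\lambda*\lambda')(z,\infty)\le g(z/2)^2+\int_{(h,z/2]}g(z-y)(\lambda+\lambda')(dy)\le\frac{6e^{-(1-\beta)V(h)}}{(1-\beta)h}\,g(z).$$
The final bound extends to $z<2h$, because $\lambda*\lambda'$ is concentrated on $(2h,\infty)$. We have $x/h=U\omega\le U\ln U$ and $V(h)=U^{1-\beta}\omega^{-\beta}$. Hence $(x/h)e^{-(1-\beta)V(h)}\to0$, and (ii) follows.

Condition (iii) holds because
$$x\,\mathbf E\{\xi^2;\xi\le h\}\le xh^{2-p}\,\mathbf E\xi^p\le h^2\,\mathbf E\xi^p.$$
For large $x$, the expectation in (iv) is at most
$$e^{1-x/h}\,\frac{em\mathbf E\tau}{x}=O(x^{-1}e^{-U\omega}),$$
while $K(x)=x^{-1}e^{-U}$. So (iv) holds, and Lemma 2 applies. □

## 7. Proof of Theorem 4

For $\varepsilon\in(0,1/2)$, put
$$B_\varepsilon=\bigl\{x:\ |\overline{F^{*\tau}}(x)/K(x)-1|>2\varepsilon\bigr\}.$$
It suffices to prove the stated bounds for each $B_\varepsilon$. Indeed, these sets increase as $\varepsilon$ decreases. So, if $x_k\to\infty$ fast enough, the set $B=\bigcup_{k\ge3}(B_{1/k}\cap[x_k,x_{k+1}))$ satisfies the same bound, and (6) holds outside it.

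Lemmas 3 and 4 provide the upper estimates. For the lower estimate, let $d=d(x)\ge0$. The events
$$\{m\tau\le x,\ \max_{i\le\tau}\xi_i>x\}\quad\text{and}\quad\{m\tau>x+d,\ S_\tau>x\}$$
are disjoint and contained in $\{S_\tau>x\}$. By dominated convergence, the first has probability $(1+o(1))\mathbf E\tau\,\overline F(x)$. Hence
$$\overline{F^{*\tau}}(x)\ge(1+o(1))\,\mathbf P\{S_{\lceil(x+d)/m\rceil}>x\}\,K(x+d).\tag{14}$$

(a) Take $d=\delta x$ with $\delta>0$ fixed. The probability in (14) tends to one by the law of large numbers. Since $R_K$ is non-decreasing,
$$\int_1^{x/(1+\delta)}\bigl[R_K((1+\delta)y)-R_K(y)\bigr]\frac{dy}y\le\delta\,\bigl(R_K(x)-R_K(1)\bigr).$$
So the set where the bracket exceeds $\varepsilon$ has logarithmic measure at most $\delta R_K(x)/\varepsilon+O(1)$ on $[1,x]$. Outside this set, (14) gives $\overline{F^{*\tau}}(x)\ge(1-2\varepsilon)K(x)$ for large $x$. Together with Lemma 3, this yields
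$$\ell(B_\varepsilon,x)\le(1/A+\delta/\varepsilon)R_K(x)+O(1).$$
As $A$ and $\delta$ are arbitrary, $\ell(B_\varepsilon,x)=o(R_K(x))$.

(b) Take $d=Dx^{1/p}$. By the inequality $\mathbf E|S_j-jm|^p\le2j\,\mathbf E|\xi-m|^p$ of von Bahr and Esseen [3], we can fix $D$ so that the probability in (14) exceeds $1-\varepsilon/2$ for all large $x$. For large $t$,
$$\int_t^{2t}\bigl[R_K(y+Dy^{1/p})-R_K(y)\bigr]dy\le D(2t)^{1/p}R_K(3t)=o(t).$$
So the set where this bracket exceeds $\varepsilon$ has logarithmic density zero. Outside it, (14) again gives $\overline{F^{*\tau}}(x)\ge(1-2\varepsilon)K(x)$ for large $x$. By Lemma 4,
$$\ell(B_\varepsilon,x)\le\beta^{-1}\ln R_K(x)+o(\ln x).$$
Since $\ln R_K(x)\le\ln x$ eventually, we may let $\beta\uparrow1$. The proof is complete. □

## 8. Supremum of a random walk

In this section only, the summands are real-valued with $\mathbf E\xi=-m<0$, and $M=\sup_{n\ge0}S_n$. Put
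$$\overline{F^I}(x)=\min\Bigl\{1,\int_x^\infty\overline F(y)\,dy\Bigr\}.$$
The classical equivalence $\mathbf P\{M>x\}\sim\overline{F^I}(x)/m$ holds if and only if $F^I$ is subexponential; see [17], Chapter 5, and Korshunov [19]. Outside an exceptional set, heavy tails alone suffice.

**Theorem 5.** *Suppose that $\mathbf Ee^{\gamma\xi}=\infty$ for all $\gamma>0$. There is a set $B$ with $\ell(B,x)\le\ln\ln(1/\overline{F^I}(x))+O(1)$ such that*
$$\mathbf P\{M>x\}\sim\frac1m\overline{F^I}(x)\quad\text{as }x\to\infty,\ x\notin B.$$

**Proof.** The distribution $F^I$ is heavy-tailed. Let $G$ and $B$ be given by Theorem 2(i) for $F^I$.

Put $\eta=\inf\{n\ge1:S_n>0\}$ and $p=\mathbf P\{\eta<\infty\}\in(0,1)$. Let $\Psi$ be the distribution of $S_\eta$ given $\eta<\infty$. We use two facts from [14], Chapter XII. First, $M$ has the distribution $\Psi^{*\tau}$, where $\tau$ is geometric with mean $p/(1-p)$. Second,
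$$p\overline\Psi(x)=\int_{[0,\infty)}\overline F(x+y)\,V(dy),$$
where $V$ is the renewal measure of the absolute weak descending ladder heights, whose mean is $m/(1-p)$.

Fix $\delta>0$. By the elementary renewal theorem, there is $A$ such that
$$V[y,y+A)\le V[0,A)\le(1+\delta)A(1-p)/m\quad\text{for all }y\ge0.$$
For large $x$, it follows that
$$p\overline\Psi(x)\le(1+\delta)\frac{1-p}m\,A\sum_{k\ge0}\overline F(x+kA)\le(1+\delta)\frac{1-p}m\,\overline G(x-A).$$
Since $G$ is long-tailed, $\limsup\overline\Psi/\overline G\le c\equiv(1-p)/(pm)$. Thus $\Psi$ is dominated by the distribution with tail $\max\{\overline\Psi,\min(1,c\overline G)\}$, and this tail is equivalent to $c\overline G$. By (K2),
$$\mathbf P\{M>x\}\le(1/m+o(1))\overline G(x).$$

The lower bound is known ([17], Chapter 5) and needs no regularity. With $\xi$ independent of $M$, the variables $M$ and $(M+\xi)^+$ have the same distribution. Apply this to the function $y\mapsto\min\{(y-x)^+,N\}$, where $x\ge0$, and let $N\to\infty$. By dominated convergence,
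$$0=\mathbf E\bigl[(M+\xi-x)^+-(M-x)^+\bigr]\ge\mathbf P\{M\le x\}\,\mathbf E(\xi-x)^+-m\,\mathbf P\{M>x\}.$$
So $\mathbf P\{M>x\}\ge(1/m+o(1))\overline{F^I}(x)$. The two bounds agree outside $B$. □

## 9. Infinitely divisible laws

Let $H$ be an infinitely divisible law on $[0,\infty)$ with Lévy measure $\nu$, and put $\overline\nu(x)=\nu(x,\infty)$. Embrechts, Goldie and Veraverbeke [13] proved that $\overline H\sim\overline\nu$ if and only if $H$ is subexponential. The following result applies to every heavy-tailed $H$, in particular to compound Poisson distributions.

**Theorem 6.** *If $H$ is heavy-tailed, there is a set $B$ with $\ell(B,x)\le\ln\ln(1/\overline\nu(x))+O(1)$ such that $\overline H(x)\sim\overline\nu(x)$ as $x\to\infty$, $x\notin B$.*

**Proof.** Let $F$ be the normalized restriction of $\nu$ to $(1,\infty)$, and let $\tau$ be Poisson with mean $\overline\nu(1)$. Then $H=H_0*F^{*\tau}$, where $H_0$ is a light-tailed law on $[0,\infty)$; see [13]. Hence $F$ is heavy-tailed. With $G$ and $B$ from Theorem 2(i), fact (K2) gives
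$$\overline{F^{*\tau}}\le\overline H\le\overline{H_0*G^{*\tau}}\sim\mathbf E\tau\,\overline G.$$
It remains to apply (K1) and the identity $\mathbf E\tau\,\overline F(x)=\overline\nu(x)$ for $x\ge1$. □

## 10. Branching processes

Let $Z(t)$ be a Bellman–Harris process started from one particle, with lifetime distribution $F$ and mean offspring number $A<1$. The conclusions below are classical for subexponential $F$; see [2], Chapter IV, and Chover, Ney and Wainger [7].

**Theorem 7.** *Let $F$ be heavy-tailed, and let $B$ be the set of Theorem 1. As $t\to\infty$, $t\notin B$,*
$$\mathbf P\{Z(t)>0\}\sim\mathbf EZ(t)\sim\frac{\overline F(t)}{1-A},\qquad\mathbf P\{Z(t)=1\mid Z(t)>0\}\to1.$$

**Proof.** We have $\mathbf EZ(t)=\overline{F^{*\tau}}(t)$, where $\mathbf P\{\tau=n\}=(1-A)A^{n-1}$ for $n\ge1$; see [2]. So Theorem 1 gives the asymptotics of the mean.

The total number of particles is independent of the lifetimes and has mean $1/(1-A)$. If any lifetime exceeds $t$, then $Z(t)>0$. Hence
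$$\mathbf EZ(t)\ge\mathbf P\{Z(t)>0\}\ge(1+o(1))\frac{\overline F(t)}{1-A}.$$
Finally, $\mathbf P\{Z(t)\ge2\}\le\mathbf EZ(t)-\mathbf P\{Z(t)>0\}$. □

Theorem 4 gives a result for a Galton–Watson process $\{Z_n\}$ with $Z_0=1$ and offspring distribution $F$ of finite mean $m$.

**Theorem 8.** *Suppose either that $R(x)=O(\ln x)$, or that $\ln R(x)=o(\ln x)$ and $\mathbf E\xi^p<\infty$ for some $p>1$. Then, for every $n\ge1$,*
$$\mathbf P\{Z_n>x\}\sim\sum_{k=0}^{n-1}m^{n-1-k}\,\overline F(x/m^k)$$
*as $x\to\infty$ outside a set of logarithmic density zero.*

**Proof.** Apply Theorem 4 with $\tau=Z_n$, for which $R_K\le R+O(1)$. Outside a set of logarithmic density zero,
$$\mathbf P\{Z_{n+1}>x\}\sim m^n\overline F(x)+\mathbf P\{Z_n>x/m\}.$$
Sets of logarithmic density zero are preserved by dilations and finite unions, so the result follows by induction. □
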